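\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title[Torsion cycles and the Bockstein map]{A short proof of Schreieder's coniveau theorem for torsion cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder proved that a homologically trivial torsion cycle of codimension at least two on a smooth complex projective variety bounds on a divisor exactly when its Abel--Jacobi invariant comes from a rational class supported on a divisor.
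We deduce this in about a page from Abel's theorem and the Bloch--Kato conjecture, on which the original proof also rests.
Refined unramified cohomology, Bloch's $\ell$-adic map and the Weil conjectures are not needed.
The same argument yields his theorems on higher Abel--Jacobi invariants, for singular schemes and $\ell$-adically, and his comparison theorems between cycle groups and refined unramified cohomology.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth complex projective variety, the Abel--Jacobi map is injective on homologically trivial torsion cycles of codimension two \cite[\S 18]{MS}.
This fails in higher codimension \cite{Tot,SV}.
Schreieder \cite{Sch} showed that in any codimension the map still decides whether a torsion cycle bounds on a divisor.
He derived this from his theory of refined unramified cohomology.

This note gives a direct proof.
The Abel--Jacobi invariant of a torsion cycle is obtained by taking its class on a large divisor, inverting the Bockstein map there, and pushing forward.
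By the Bloch--Kato conjecture, the last two steps lose no information.

\subsection{The coniveau of torsion cycles}
Let $N^j\CH^i(X)$ be the group of classes of cycles that are homologically trivial on some closed subset of codimension $j$.
On cohomology, $N^j$ denotes the subgroup of classes supported in codimension $j$.

\begin{theorem}[{\cite[Theorem 1.1]{Sch}}]\label{thm:main}
Let $X$ be a smooth complex projective variety, $i\geq2$, and $z\in\CH^i(X)$ a homologically trivial torsion class with Abel--Jacobi invariant $\lambda(z)\in H^{2i-1}(X,\Q/\Z)$.
Then
$$
z\in N^1\CH^i(X)\quad\Longleftrightarrow\quad
\lambda(z)\in\im\bigl(N^1H^{2i-1}(X,\Q)\to H^{2i-1}(X,\Q/\Z)\bigr).
$$
\end{theorem}

The case $\lambda(z)=0$ is the torsion version of a conjecture of Jannsen \cite{Jan00}.
The proof is complete by the end of Section \ref{sec:warmup}.

The later sections treat the general forms of the theorem.
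There $X$ is any separated scheme of finite type over a field $k$, and we handle two settings at once:
\begin{itemize}
\item the \emph{Betti setting}, where $k=\C$, $R=\Z$ and $K=\Q$;
\item the \emph{$\ell$-adic setting}, where $\ell$ is a prime invertible in $k$, $R=\Z_\ell$ and $K=\Q_\ell$.
\end{itemize}
Fix $i\geq1$ and put $d_X:=\dim X$, $p:=d_X-i$ and $\CH^i(X):=\CH_p(X)\otimes R$.
We write $H_\ast$ for Borel--Moore homology and set $H^m(X,A(n)):=H_{2d_X-m}(X,A(d_X-n))$.
For $0\leq j\leq i-2$, Schreieder defines higher Abel--Jacobi maps
\begin{equation}\label{eq:higher}
\overline\lambda^i_{j,tr}:N^j\CH^i(X)_{\tors}\longrightarrow
\varinjlim_{Z}\frac{H_{2p+1}(Z,K/R(p))}{N^1H_{2p+1}(Z,K(p))},
\end{equation}
where $Z\subset X$ is closed of dimension $d_X-j$.
We recall the definition in Section \ref{sec:AJ}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Sch}}]\label{thm:higher}
Let $0\leq j\leq i-2$.
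In the $\ell$-adic setting, assume that $k$ contains all $\ell$-power roots of unity or that $j=i-2$.
Then the kernel of $\overline\lambda^i_{j,tr}$ is $N^{j+1}\CH^i(X)_{\tors}$.
\end{theorem}

\subsection{Cycle groups and refined unramified cohomology}
Let $H^m(F_jX,A(n))$ be the direct limit of the groups $H^m(X\setminus Z,A(n))$ over closed subsets with $\dim Z<d_X-j$, and put
$$
H^m_{j,nr}(X,A(n)):=\im\bigl(H^m(F_{j+1}X,A(n))\to H^m(F_jX,A(n))\bigr).
$$
These groups play no role in our proofs of Theorems \ref{thm:main} and \ref{thm:higher}.
However, the lemma that proves Theorem \ref{thm:higher} also gives their relation to cycles.

Let $\cl^i_X:\CH^i(X)\to H^{2i}(X,R(i))$ be the cycle class map and let $A^i_0(X):=N^0\CH^i(X)/N^{i-1}\CH^i(X)$.
Let $G\subset H^{2i-2}(F_{i-2}X,K/R(i))$ consist of the classes whose Bockstein lifts to $H^{2i-1}(X,R(i))$.
The subscript $\dv$ denotes the image of cohomology with coefficients in $K$.

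\begin{theorem}[{\cite[Theorems 1.6 and 1.8]{Sch}}]\label{thm:comparison}
The following holds in both settings, with no condition on roots of unity.
\begin{enumerate}
\item\label{item:1} We have canonical isomorphisms
$$
\coker(\cl^i_X)_{\tors}\simeq\frac{H^{2i-1}_{i-2,nr}(X,K/R(i))}{H^{2i-1}_{i-2,nr}(X,K(i))},
\qquad
A^i_0(X)\simeq\frac{H^{2i-1}_{i-2,nr}(X,R(i))}{H^{2i-1}(X,R(i))}.
$$
\item\label{item:2} The transcendental Abel--Jacobi map
$$
\lambda^i_{tr}:A^i_0(X)_{\tors}\longrightarrow H^{2i-1}(X,K/R(i))/N^{i-1}H^{2i-1}(X,K(i))
$$
satisfies
$$
\ker\lambda^i_{tr}\simeq\frac{H^{2i-2}_{i-3,nr}(X,K/R(i))}{G},
\qquad
\im\lambda^i_{tr}=\frac{N^{i-1}H^{2i-1}(X,K/R(i))_{\dv}}{N^{i-1}H^{2i-1}(X,K(i))}.
$$
\item\label{item:3} In the Betti setting, $A^i_0(X)$ is the Griffiths group $\Griff^i(X)$.
For a smooth projective variety over an algebraically closed field, $\lambda^i_{tr}$ is induced by the map of Griffiths \cite{Gri} in the Betti setting and by that of Bloch \cite{Blo79} in the $\ell$-adic setting.
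\end{enumerate}
\end{theorem}

As in \cite{Sch}, the proof of Theorem \ref{thm:comparison} needs the Bloch--Kato conjecture only in degrees at most two.

\subsection{Comparison to earlier work}
The original proof of Theorem \ref{thm:main} expresses the Griffiths group by refined unramified cohomology, constructs $\lambda^i_{tr}$, matches the coniveau filtrations on the two sides, and then computes the kernel \cite[\S\S 7.4, 7.5, 7.8, 7.9]{Sch}.
It reaches Griffiths' map by way of Bloch's $\ell$-adic map, whose construction uses the Weil conjectures \cite[\S 8]{Sch}.
From that proof we keep the use of Borel--Moore homology and of Bloch's observation, Lemma \ref{lem:BK} below.
The remaining steps are replaced by one computation with chains and one localization sequence.

The link between the Abel--Jacobi map and the Bockstein is not new.
It goes back to Colliot-Th\'el\`ene--Sansuc--Soul\'e \cite[Proposition 1]{CTSS}; see also \cite[\S 3]{Blo79} and \cite{SV} for topological descriptions of the map on torsion cycles.
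Closest to this note is the work of Alexandrou--Schreieder \cite[\S 3]{AS23}.
They extend $\lambda^i_{tr}$ to all torsion cycles, compute its image, and prove the Bockstein identity with supports in order to recover the cycle class, but they rely on \cite{Sch} for the kernel.
Our point is that the identity with supports determines the Abel--Jacobi map, so that its kernel can be read off from an exact sequence.

Theorem \ref{thm:comparison} extends results of \cite{BO,CTV,Kah,Voi12,Ma}, and our proof of its first item is a rephrasing of \cite[\S\S 7.3, 7.4]{Sch}.
Related comparison results were later obtained through motivic cohomology and the Beilinson--Lichtenbaum conjecture \cite{KZ,AS24}.
We use no result of \cite{Sch,AS23,KZ,AS24}.

\section{Notation and preliminaries}

Given a natural map $H\to H'$, we write $H'/H$ for its cokernel.
The set of points of $X$ whose closure has dimension $d_X-j$ is denoted by $X^{(j)}$.

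For $\pi:Y\to\operatorname{Spec}k$ separated of finite type, $H_m(Y,R(n))=H^{-m}(Y,\pi^!R(-n))$ is computed in the analytic topology, or in the pro-\'etale topology \cite[\S 6.7]{BS}.
Coefficients in $K$ and $K/R$ are obtained by derived tensor product, and $\delta$ is the Bockstein map of $0\to R\to K\to K/R\to0$.
We use the standard properties of these groups: proper pushforward, the localization sequence with its boundary (or residue) map $\del$, and Poincar\'e duality on smooth schemes; see \cite[\S\S 1--2]{BO}, \cite[\S 19.1]{Ful} and \cite{Jan88,BS}.
Passing to the perfect closure of $k$ changes neither homology \cite[Lemma 5.4.2]{BS} nor Chow groups with $\Z_\ell$-coefficients, so we assume that $k$ is perfect.

For $x\in X$, let $H^q(x,A(n)):=\varinjlim H^q(U,A(n))$, where $U$ runs through the smooth dense open subsets of $\overline{\{x\}}$.
A function $f\in\kappa(x)^\ast$ has a Kummer class $(f)\in H^1(x,R(1))$.
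We normalize its sign so that its residue is the cycle $\dv(f)$.

The Bloch--Kato conjecture, proven by Rost and Voevodsky \cite{Voe}, is used in the following form:
\emph{if $n$ is invertible in a field $F$, then $H^q(F,\mu_n^{\otimes q})$ is generated by cup products of Kummer classes.}
This is Hilbert 90 for $q=1$ and is due to Merkurjev--Suslin \cite{MS} for $q=2$.
The next lemma is Bloch's \cite[end of Lecture 5]{Blo10}; cf.\ \cite[Th\'eor\`eme 3.1]{CTV}.

\begin{lemma}\label{lem:BK}
For $x\in X$ and $q\geq0$, the map $H^q(x,K(q))\to H^q(x,K/R(q))$ is surjective.
Equivalently, $H^{q+1}(x,R(q))$ is torsion-free.
In the Betti setting, or if $k$ contains all $\ell$-power roots of unity, this holds with any twist.
\end{lemma}

\begin{proof}
The target is the direct limit of the Galois cohomology groups $H^q(\kappa(x),\mu_n^{\otimes q})$ over all $n\geq1$, respectively all powers of $\ell$.
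It is therefore generated by the images of the classes $\frac1n(f_1)\cup\dots\cup(f_q)\in H^q(x,K(q))$.
The Bockstein sequence gives the second formulation.
In the last two cases we have $R(1)\simeq R$.
\end{proof}

\section{Warm-up: a direct proof of Theorem \ref{thm:main}}\label{sec:warmup}

In this section $X$ is a smooth complex projective variety.
We omit twists and identify $H^{2i-1}(X,A)$ with $H_{2p+1}(X,A)$.
Chains are taken to be semi-algebraic, so that algebraic cycles are chains.

If $z=\del\gamma$ is an algebraic $p$-cycle, integration over $\gamma$ of closed $(2p+1)$-forms in the Hodge filtration $F^{p+1}$ defines Griffiths' invariant
$$
\lambda(z)\in F^{p+1}H^{2p+1}(X,\C)^\vee/H_{2p+1}(X,\Z).
$$
The torsion subgroup of this torus is $H_{2p+1}(X,\Q)/H_{2p+1}(X,\Z)\subset H_{2p+1}(X,\Q/\Z)$.
Abel's theorem says that the invariant of a principal divisor on a smooth projective variety is zero; see \cite[\S 12.1]{Voi02}.

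\begin{lemma}\label{lem:abel}
Let $z$ be a homologically trivial $p$-cycle whose class in $\CH^i(X)$ is torsion.
There are a closed subset $\iota:W\hookrightarrow X$ of dimension at most $p+1$ that contains the support of $z$, and a class $b\in H_{2p+1}(W,\Q/\Z)$, such that
$$
\delta(b)=[z]\in H_{2p}(W,\Z)\qquad\text{and}\qquad\lambda(z)=-\iota_\ast b.
$$
\end{lemma}

\begin{proof}
Write $nz=\sum_a g_{a\ast}\dv(f_a)$ with $n\geq1$, where the $g_a:W_a\to X$ are projective resolutions of subvarieties of dimension $p+1$.
Let $W$ be the union of their images.
By Abel's theorem, $\dv(f_a)$ bounds a chain $\sigma_a$ on $W_a$ over which all closed $(2p+1)$-forms in $F^{p+1}$ integrate to zero.
The chain $\sigma:=\sum_a g_{a\ast}\sigma_a$ lies in $W$ and has boundary $nz$.
Hence $\sigma/n$ defines a class $b\in H_{2p+1}(W,\Q/\Z)$ with $\delta(b)=[z]$.

Now write $z=\del\gamma$ on $X$.
Then $\gamma-\sigma/n$ is a rational cycle, and closed forms in $F^{p+1}$ have the same integral over it as over $\gamma$.
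So $\lambda(z)$ is its class in $H_{2p+1}(X,\Q/\Z)$.
This class is $-\iota_\ast b$, because $\gamma$ is integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Represent $z$ by a cycle and take $W$ and $b$ as in Lemma \ref{lem:abel}.
Since $i\geq2$, the set $W$ lies in a divisor, as does the support of any rational equivalence between $p$-cycles.
So $z\in N^1\CH^i(X)$ if and only if $[z]=0$ in $H_{2p}(D,\Z)$ for some divisor $D\supset W$.
Let $b_D$ be the image of $b$ in $H_{2p+1}(D,\Q/\Z)$.
As $\delta(b_D)=[z]$, we get
\begin{equation}\label{eq:criterion}
z\in N^1\CH^i(X)\quad\Longleftrightarrow\quad b_D\text{ lifts to }H_{2p+1}(D,\Q)\text{ for some }D\supset W.
\end{equation}
The group $N^1H^{2i-1}(X,\Q)$ is the union of the images of the groups $H_{2p+1}(D,\Q)$.
Thus, if $b_D$ lifts, then $\lambda(z)=-\iota_\ast b$ lifts to $N^1H^{2i-1}(X,\Q)$.

Conversely, suppose that $\lambda(z)$ has such a lift.
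Then there are $D\supset W$ and $c\in H_{2p+1}(D,\Q)$ such that $b_D-\bar c$ maps to zero in $H_{2p+1}(X,\Q/\Z)$, where $\bar c$ is the reduction of $c$.
By the localization sequence,
$$
b_D=\bar c+\del e\qquad\text{for some }e\in H_{2p+2}(X\setminus D,\Q/\Z)=H^{2i-2}(X\setminus D,\Q/\Z).
$$
This relation persists when $D$ is enlarged.
By Lemma \ref{lem:BK}, applied to the generic point of $X$, the class $e$ lifts to a rational class once $D$ is large enough.
Then $b_D$ lifts as well, and \eqref{eq:criterion} gives $z\in N^1\CH^i(X)$.
\end{proof}

\section{The filtration by supports}\label{sec:supports}

From now on $X$ is arbitrary and we work in either setting.
Let $I$ be an injective resolution of $\pi^!R(-p)[-2d_X]$ on $X$.
Let $S^j\subset\Gamma(X,I)$ be the subcomplex of sections supported on a Zariski closed subset of dimension at most $d_X-j$, and put $\gr^j:=S^j/S^{j+1}$.
Thus $S^j=S^0$ for $j\leq0$ and $S^j=0$ for $j>d_X$.
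Since $R$ is a principal ideal domain, we may pass to a filtered resolution and assume that all $\gr^j$ are complexes of free $R$-modules.

For a complex $C$ of free modules, write $H^m(C,A):=H^m(C\otimes_RA)$.
For $A\in\{R,K,K/R\}$, localization and exactness of direct limits give
\begin{align*}
H^m(S^j,A)&=\varinjlim_{\dim Z\leq d_X-j}H_{2d_X-m}(Z,A(p)),\\
H^m(S^0/S^{j+1},A)&=H^m(F_jX,A(i)),\\
H^m(\gr^j,A)&=\bigoplus_{x\in X^{(j)}}H^{m-2j}(x,A(i-j)).
\end{align*}
In particular, $N^jH^m(X,A(i))$ is the image of $H^m(S^j,A)$, and the target of \eqref{eq:higher} is $H^{2i-1}(S^j,K/R)/H^{2i-1}(S^{j+1},K)$.
By Lemma \ref{lem:BK},
\begin{equation}\label{eq:tf}
H^{2i+1}(\gr^i),\quad H^{2i}(\gr^{i-1}),\quad H^{2i-1}(\gr^{i-2})\quad\text{are torsion-free.}
\end{equation}

The formula for $\gr^j$ shows by descending induction that $H^m(S^j,A)=0$ for $m<2j$.
Hence $H^{2i}(S^i)=H^{2i}(\gr^i)$ is the group of $p$-cycles with coefficients in $R$.
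Principal divisors are residues of Kummer classes in $H^{2i-1}(\gr^{i-1})$, so they vanish in $H^{2i}(S^{i-1})$.
For $0\leq j\leq i-1$ we thus obtain cycle class maps with supports
$$
\cl_j:\CH^i(X)\longrightarrow H^{2i}(S^j),\qquad\ker(\cl_j)=N^j\CH^i(X).
$$

\section{Abel--Jacobi maps and the Bockstein}\label{sec:AJ}

Let $f:C\to D$ be a map of complexes of free $R$-modules.
The Bockstein map is an isomorphism from $H^{2i-1}(C,K/R)/H^{2i-1}(C,K)$ onto $H^{2i}(C)_{\tors}$.
We may therefore define
$$
\Phi_f:=f\circ\delta^{-1}:H^{2i}(C)_{\tors}\longrightarrow H^{2i-1}(D,K/R)/H^{2i-1}(C,K).
$$
Its image is that of $H^{2i-1}(C,K/R)$.
The next lemma is the abstract form of the argument in Section \ref{sec:warmup}.

\begin{lemma}\label{lem:key}
If $E\xrightarrow{g}C\xrightarrow{f}D\to E[1]$ is an exact triangle of complexes of free $R$-modules, then $\ker\Phi_f=g(H^{2i}(E)_{\tors})$.
\end{lemma}

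\begin{proof}
A class lies in the kernel if and only if it equals $\delta(b)$ for some $b$ with $f(b)=0$.
By exactness, these are the classes $\delta(g(e))=g(\delta(e))$ with $e\in H^{2i-1}(E,K/R)$.
The classes $\delta(e)$ are exactly the torsion classes in $H^{2i}(E)$.
\end{proof}

We now recall the definitions from \cite[\S\S 7.5, 7.9]{Sch}.
Let $0\leq j\leq i-1$, and let $z\in N^j\CH^i(X)$ satisfy $nz\in N^{i-1}\CH^i(X)$ for some $n\geq1$.
Represent $z$ by a cocycle in $S^i$.
There are cochains $\alpha\in S^j$ and $\xi\in S^{i-1}$ with $d\alpha=z$ and $d\xi=nz$, and they give a class
\begin{equation}\label{eq:def}
[(n\alpha-\xi)/n]\in H^{2i-1}(S^j,K/R).
\end{equation}
For $j\leq i-2$, this class modulo $H^{2i-1}(S^{j+1},K)$ is $\overline\lambda^i_{j,tr}(z)$.
For $j=0$, this class modulo $H^{2i-1}(S^{i-1},K)$ is $\lambda^i_{tr}(z)$.
(In \cite{Sch}, the cochains $\alpha$ and $\xi$ appear through their classes in $H^{2i-1}(S^j/S^i)$ and $H^{2i-1}(\gr^{i-1})$, which have residues $z$ and $nz$.)

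\begin{proposition}\label{prop:AJ}
Let $f_j:S^{j+1}\to S^j$ and $f:S^{i-1}\to S^0$ be the inclusions.
Then
$$
\overline\lambda^i_{j,tr}=-\Phi_{f_j}\circ\cl_{j+1}\qquad\text{and}\qquad\lambda^i_{tr}=-\Phi_f\circ\cl_{i-1}.
$$
In particular, both maps are homomorphisms that do not depend on the choices made.
\end{proposition}

\begin{proof}
The cochain $\xi/n$ is a cocycle in $S^{i-1}\otimes K/R$ whose Bockstein is $\cl_{i-1}(z)$.
Since $\alpha$ is integral, the class \eqref{eq:def} is the image of $-[\xi/n]$.
\end{proof}

\section{Proof of Theorems \ref{thm:higher} and \ref{thm:comparison}}

\subsection{Higher Abel--Jacobi maps}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Under our assumptions, $H^{2i-1}(\gr^j)$ is torsion-free by Lemma \ref{lem:BK}.
Lemma \ref{lem:key} for the triangle $\gr^j[-1]\to S^{j+1}\to S^j$ then shows that $\Phi_{f_j}$ is injective.
By Proposition \ref{prop:AJ}, $\overline\lambda^i_{j,tr}(z)=0$ if and only if $\cl_{j+1}(z)=0$, that is, $z\in N^{j+1}\CH^i(X)$.
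\end{proof}

\subsection{Comparison theorems}

\begin{proof}[Proof of Theorem \ref{thm:comparison}(\ref{item:1})]
Consider the exact sequence
$$
H^{2i}(S^i)\longrightarrow H^{2i}(S^0)\longrightarrow H^{2i}(S^0/S^i)\longrightarrow H^{2i+1}(S^i).
$$
The last group injects into $H^{2i+1}(\gr^i)$ and so is torsion-free by \eqref{eq:tf}.
Hence $\coker(\cl^i_X)_{\tors}=H^{2i}(S^0/S^i)_{\tors}$.
Apply Lemma \ref{lem:key} to the triangle $\gr^{i-1}\to S^0/S^i\to S^0/S^{i-1}$.
By \eqref{eq:tf}, the associated map $\Phi$ is injective.
Its image is $H^{2i-1}_{i-2,nr}(X,K/R(i))/H^{2i-1}_{i-2,nr}(X,K(i))$, which gives the first isomorphism.

Put $P^j:=\ker(H^{2i}(S^j)\to H^{2i}(S^0))$.
The map $\cl_{i-1}$ identifies $A^i_0(X)$ with the image of $P^i\to P^{i-1}$.
The boundary map identifies $P^j$ with $H^{2i-1}(F_{j-1}X,R(i))/H^{2i-1}(X,R(i))$, compatibly in $j$.
This gives the second isomorphism.
\end{proof}

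\begin{proof}[Proof of Theorem \ref{thm:comparison}(\ref{item:2})]
The cokernel of $P^i\to P^{i-1}$ injects into the torsion-free group $H^{2i}(\gr^{i-1})$.
So $A^i_0(X)_{\tors}=P^{i-1}_{\tors}$, and $\lambda^i_{tr}$ is the restriction of $-\Phi_f$ to this group by Proposition \ref{prop:AJ}.

For $b\in H^{2i-1}(S^{i-1},K/R)$, the class $\delta(b)$ lies in $P^{i-1}$ if and only if $\delta(f(b))=0$, that is, $f(b)\in H^{2i-1}(X,K/R(i))_{\dv}$.
This proves the formula for the image.

By Lemma \ref{lem:key} for the triangle $(S^0/S^{i-1})[-1]\to S^{i-1}\to S^0$, the kernel of $\Phi_f$ is the image of
$$
H^{2i-2}(F_{i-2}X,K/R(i))\xrightarrow{\ \delta\ }H^{2i-1}(F_{i-2}X,R(i))\xrightarrow{\ \del\ }P^{i-1}.
$$
The kernel of this composition is $G$, so $\ker\lambda^i_{tr}\simeq H^{2i-2}(F_{i-2}X,K/R(i))/G$.
It remains to see that $G$ contains every class that vanishes on $F_{i-3}X$.
Such a class comes from $H^{2i-2}(\gr^{i-2},K/R)$, and $\delta$ is zero on this group by \eqref{eq:tf}.
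\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}(\ref{item:3})]
The group $N^{i-1}\CH^i(X)=\ker(\cl_{i-1})$ is generated by the residues of classes $\xi\in H^1(x,R(1))$ with $x\in X^{(i-1)}$.

In the Betti setting, this is the group of algebraically trivial cycles.
We recall the argument, which goes back to \cite[Theorem 7.3]{BO}.
Choose a proper birational map $W\to\overline{\{x\}}$ with $W$ open in a smooth projective variety $\overline W$.
The residue of $\xi$ on $\overline W$ is a homologically trivial divisor, hence algebraically trivial \cite[19.3.1]{Ful}.
Restricting to $W$ and pushing forward shows that its residue on $X$ is algebraically trivial.
Conversely, algebraically trivial cycles are generated by pushforwards of differences of fibres $V_s-V_t$, where $V\subset X\times T$ is a subvariety of dimension $p+1$ that dominates a smooth projective curve $T$ \cite[\S 10.3]{Ful}.
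Such a difference is homologically trivial on $V$ \cite[Proposition 19.1.1]{Ful}, so its pushforward is homologically trivial on the image of $V$.
Hence $A^i_0(X)=\Griff^i(X)$.

In either setting, Hilbert 90 shows that for every $n\geq1$, the class $\xi$ is a Kummer class modulo $n$.
So $N^{i-1}\CH^i(X)$ is divisible, and every torsion class in $A^i_0(X)$ lifts to a torsion class $z\in N^0\CH^i(X)$.
It suffices to compare the maps on such classes.

For Griffiths' map, Lemma \ref{lem:abel} says that $\lambda(z)$ represents $-\Phi_f(\cl_{i-1}(z))=\lambda^i_{tr}(z)$.
For Bloch's map, write $nz=\sum_a\dv(f_a)$ with $n$ a power of $\ell$.
By its definition in \cite[\S 2]{Blo79}, this map sends $z$ to the image of $-\frac1n\sum_a(f_a)$ under the edge map of the coniveau spectral sequence,
$$
\ker\bigl(H^{2i-1}(\gr^{i-1},K/R)\xrightarrow{\del}H^{2i}(S^i,K/R)\bigr)
=H^{2i-1}(S^{i-1},K/R)\longrightarrow H^{2i-1}(S^0,K/R).
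$$
This image is the class \eqref{eq:def} when the cochain $\xi$ is chosen to represent $\sum_a(f_a)$.
\end{proof}

\begin{thebibliography}{CTSS83}

\bibitem[AS23]{AS23}
T.\ Alexandrou and S.\ Schreieder, \emph{On Bloch's map for torsion cycles over non-closed fields}, Forum Math.\ Sigma \textbf{11} (2023), arXiv:2210.03201.

\bibitem[AS24]{AS24}
T.\ Alexandrou and S.\ Schreieder, \emph{Truncated pushforwards and refined unramified cohomology}, arXiv:2406.07092.

\bibitem[BS15]{BS}
B.\ Bhatt and P.\ Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[Blo79]{Blo79}
S.\ Bloch, \emph{Torsion algebraic cycles and a theorem of Roitman}, Compositio Math.\ \textbf{39} (1979), 107--127.

\bibitem[Blo10]{Blo10}
S.\ Bloch, \emph{Lectures on algebraic cycles}, 2nd ed., Cambridge University Press, 2010.

\bibitem[BO74]{BO}
S.\ Bloch and A.\ Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{7} (1974), 181--201.

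\bibitem[CTSS83]{CTSS}
J.-L.\ Colliot-Th\'el\`ene, J.-J.\ Sansuc and C.\ Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math.\ J.\ \textbf{50} (1983), 763--801.

\bibitem[CTV12]{CTV}
J.-L.\ Colliot-Th\'el\`ene and C.\ Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math.\ J.\ \textbf{161} (2012), 735--801.

\bibitem[Ful98]{Ful}
W.\ Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gri69]{Gri}
P.\ Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann.\ of Math.\ \textbf{90} (1969), 460--541.

\bibitem[Jan88]{Jan88}
U.\ Jannsen, \emph{Continuous \'etale cohomology}, Math.\ Ann.\ \textbf{280} (1988), 207--245.

\bibitem[Jan00]{Jan00}
U.\ Jannsen, \emph{Equivalence relations on algebraic cycles}, in: The arithmetic and geometry of algebraic cycles, NATO Sci.\ Ser.\ C \textbf{548}, 2000, 225--260.

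\bibitem[Kah12]{Kah}
B.\ Kahn, \emph{Classes de cycles motiviques \'etales}, Algebra Number Theory \textbf{6} (2012), 1369--1407.

\bibitem[KZ23]{KZ}
K.\ Kok and L.\ Zhou, \emph{Higher Chow groups with finite coefficients and refined unramified cohomology}, arXiv:2303.05215.

\bibitem[Ma17]{Ma}
S.\ Ma, \emph{Torsion 1-cycles and the coniveau spectral sequence}, Doc.\ Math.\ \textbf{22} (2017), 1501--1517.

\bibitem[MS83]{MS}
A.\ Merkurjev and A.\ Suslin, \emph{K-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Math.\ USSR Izv.\ \textbf{21} (1983), 307--340.

\bibitem[Sch23]{Sch}
S.\ Schreieder, \emph{Refined unramified cohomology of schemes}, Compositio Math.\ \textbf{159} (2023), 1466--1530, arXiv:2010.05814.

\bibitem[SV05]{SV}
C.\ Soul\'e and C.\ Voisin, \emph{Torsion cohomology classes and algebraic cycles on complex projective manifolds}, Adv.\ Math.\ \textbf{198} (2005), 107--127.

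\bibitem[Tot97]{Tot}
B.\ Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J.\ Amer.\ Math.\ Soc.\ \textbf{10} (1997), 467--493.

\bibitem[Voe11]{Voe}
V.\ Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann.\ of Math.\ \textbf{174} (2011), 401--438.

\bibitem[Voi02]{Voi02}
C.\ Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem[Voi12]{Voi12}
C.\ Voisin, \emph{Degree $4$ unramified cohomology with finite coefficients and torsion codimension $3$ cycles}, in: Geometry and arithmetic, EMS Ser.\ Congr.\ Rep., 2012, 347--368.

\end{thebibliography}
\end{document}
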